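\documentclass{amsart}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Short proofs of strict inclusions]
      {Short proofs of strict inclusions \\ for classes of $k$-intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $\mathcal I_k$ the set of convex $k$-intersection bodies in $\mathbb R^n$, and by
$\mathcal I_k^m$ the set of origin-symmetric convex bodies whose central sections of dimension $m$
are all $k$-intersection bodies. We give short proofs of two theorems of Yaskin:
1) $\mathcal I_k^m\not\subset\mathcal I_k^{m+1}$ for $k+3\le m<n$, and
2) $\mathcal I_l\not\subset\mathcal I_k$ for $1\le k<l<n-3$. Both separating bodies are explicit,
and no asymptotic estimates are needed. The second theorem is reduced to the formula for the Poisson
kernel and a test of positive definiteness at four points.
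\end{abstract}

\subjclass[2020]{52A20, 52A21, 46B04, 42A82.}

\maketitle

\section{Introduction}

Fix integers $1\le k<n$. An origin-symmetric star body $K\subset\mathbb R^n$ is called the
{\it $k$-intersection body of} an origin-symmetric star body $L$ when
$$\mathrm{Vol}_k(K\cap H^\perp)=\mathrm{Vol}_{n-k}(L\cap H)$$
for all subspaces $H$ of dimension $n-k$. Limits of such bodies in the radial metric are called
{\it $k$-intersection bodies}. This notion is due to Koldobsky \cite{K-GAFA}, who identified these
bodies with the unit balls of spaces embedding in $L_{-k}$. For $k=1$ one recovers the intersection
bodies of Lutwak \cite{Lu}. We write $\mathcal I_k$ for the set of convex $k$-intersection bodies.
For $k<m\le n$, we write $\mathcal I_k^m$ for the set of origin-symmetric convex bodies $K$ such that
$K\cap H$ is a $k$-intersection body in $H$ for each $m$-dimensional subspace $H$.

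When $k\ge n-3$, the class $\mathcal I_k$ contains every origin-symmetric convex body
\cite[p.~78]{K-book}. For smaller $k$, Schlieper \cite{Schl} separated $\mathcal I_4$ from
$\mathcal I_2$, and Yaskin \cite{Y} then proved that $\mathcal I_l\not\subset\mathcal I_k$ whenever
$1\le k<l<n-3$. Yaskin's body is a small perturbation of the Euclidean ball. Its analysis requires
the asymptotics of several Fourier transforms, which are found from integrals of iterated Laplacians,
separately for two parities. Later Kalton and Zymonopoulou \cite{KZ} settled the question for real
exponents. They showed that for $1\le q<r\le2$ and $b\ge 2$ the space $\ell_2^a\oplus_r\ell_q^b$
embeds in $L_p$ exactly when $p\le q-a$. Their proof uses Gaussian embeddings, analytic continuation
of Mellin transforms, and stable random variables.

In Section 3 we prove Yaskin's theorem by a direct argument for one of the spaces of \cite{KZ},
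namely $\ell_2^{k+2}\oplus_2\ell_1^{n-k-2}$. Convexity is then automatic. The unit ball lies in
$\mathcal I_l$, $l>k$, because the Poisson kernel represents the power $-l$ of the norm as a mixture
of positive definite functions. It lies outside $\mathcal I_k$ because averaging the power $-k$ over
the Euclidean variable gives a function that is flat at the origin but has a crease elsewhere, and a
positive definite function cannot behave in this way. Non-integer exponents are not treated here.

The example belongs to Kalton and Zymonopoulou; our contribution is its verification. The first half
of the argument is a relative of the observation in \cite{KKYY} that $\mathbb R\oplus_2\ell_1^b$
embeds in $L_0$. The second half uses the classical principle that a positive definite function is
least smooth at the origin. Other smoothness obstructions for functions of a norm appear in the work
of Zastavnyi \cite{Z} and in Koldobsky's second derivative test \cite{K-test}.

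The other theorem of \cite{Y} says that $\mathcal I_k^m\not\subset\mathcal I_k^{m+1}$ for
$k+3\le m<n$. It extends the case $k=1$, $m=n-1$ due to Yaskina \cite{Ya}, which has precursors in
the work of Weil \cite{W} on zonoids and of Neyman \cite{N} on subspaces of $L_p$. We prove it in
Section 2. There we keep Yaskin's idea of subtracting an ellipsoid from a ball, so this part is a
simplification of that proof and not a new method. We use one fixed ellipsoid of revolution, with
axis ratio $2$, in place of a degenerating family. The small parameter disappears, and a single exact
criterion decides the question for all sections.

The only result about $k$-intersection bodies that we use is Koldobsky's Fourier analytic
characterization. Sections 2 and 3 are otherwise independent of each other.

\section{Non-inclusion: $\mathcal I_k^m\not\subset\mathcal I_k^{m+1}$}

We write $\|\cdot\|_K$ for the Minkowski functional of $K$, $|\cdot|_2$ for the Euclidean norm, and
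$\hat\psi(\xi)=\int\psi(x)e^{-i(x,\xi)}dx$. A locally integrable function $f$ of at most polynomial
growth at infinity is {\it positive definite} if its Fourier transform is a positive distribution,
that is, if $\int f\hat\psi\ge0$ for every non-negative Schwartz function $\psi$.

\begin{Thm}[Koldobsky \cite{K-GAFA}; see {\cite[Theorem 4.8]{K-book}}]\label{criterion}
For $1\le k<d$, an origin-symmetric star body $K\subset\mathbb R^d$ is a $k$-intersection body
exactly when $\|\cdot\|_K^{-k}$ is positive definite.
\end{Thm}

\begin{Thm}\label{sections}
Suppose that $k\ge 1$ and $k+3\le m<n$, and put $\delta=2^{k+1-m}$. The formula
$$\|x\|_K^{-k}=|x|_2^{-k}-\delta\left(|x|_2^2+3x_n^2\right)^{-k/2},\qquad
x\in\mathbb R^n\setminus\{0\},$$
defines an origin-symmetric convex body $K\in\mathcal I_k^m\setminus\mathcal I_k^{m+1}$.
\end{Thm}

\noindent{\bf Proof.} Since $\delta\le1/4$, the right-hand side is positive, so $K$ is an
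origin-symmetric star body.

All central sections of $K$ have the same form. Let $H$ be a $d$-dimensional subspace and let $v$ be
the orthogonal projection of $e_n$ onto $H$, so that $x_n=(x,v)$ for $x\in H$. Choose orthonormal
coordinates $z_1,\dots,z_d$ in $H$ with $v$ on the last axis. Then
\begin{equation}\label{form}
\|z\|_{K\cap H}^{-k}=|z|_2^{-k}-\delta|Tz|_2^{-k},\qquad T=\mathrm{diag}(1,\dots,1,\sigma),
\end{equation}
where $\sigma=(1+3|v|_2^2)^{1/2}$. Thus $1\le\sigma\le2$, and $\sigma=2$ if $e_n\in H$. We use
(\ref{form}) in two lemmas.

\begin{Lem}\label{convex}
$K$ is convex.
\end{Lem}

\noindent{\bf Proof.} It suffices to consider two-dimensional central sections. In polar coordinates
$(r,\theta)$, the Minkowski functional given by (\ref{form}) is $r\,u(\theta)$, where
$$u=w^{-1/k},\qquad w=1-\delta q^{-k/2},\qquad q=1+(\sigma^2-1)\sin^2\theta .$$
The Hessian of $r\,u(\theta)$ has eigenvalues $0$ and $(u+u'')/r$, so we must check that
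$u+u''\ge0$. We have $q\ge1$, $q''\le6$ and $w\ge1-\delta\ge3\delta$. Differentiate $w$ and $u$ twice
and discard the terms containing $(q')^2$ and $(w')^2$, which have the favorable sign. This gives
$$w''\le\frac{k\delta}{2}\,q^{-k/2-1}q''\le3k\delta\le kw,
\qquad u''\ge-\frac{w''}{kw}\,u\ge-u. $$
\qed

\begin{Lem}\label{exact}
Let $\dim H=d>k$. Then $K\cap H$ is a $k$-intersection body if and only if
$\delta\sigma^{d-k-1}\le1$.
\end{Lem}

\noindent{\bf Proof.} In $\mathbb R^d$ one has $(|z|_2^{-k})^\wedge(\xi)=C|\xi|_2^{k-d}$ with
$C=C(d,k)>0$; see \cite[p.~363]{GS}. By a linear change of variables, the Fourier transform of
(\ref{form}) is the locally integrable function
$$C\left(|\xi|_2^{k-d}-\delta\sigma^{-1}|T^{-1}\xi|_2^{k-d}\right),$$
which is homogeneous and continuous away from the origin. On the unit sphere
$|T^{-1}\xi|_2\ge1/\sigma$, with equality on the last axis. Hence the minimum of this function on the
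sphere is $C(1-\delta\sigma^{d-k-1})$, and Theorem \ref{criterion} applies.
\qed

\medskip

If $\dim H=m$, then $\delta\sigma^{m-k-1}\le\delta\,2^{m-k-1}=1$, so $K\in\mathcal I_k^m$. If
$\dim H=m+1$ and $e_n\in H$, then $\delta\sigma^{m-k}=2$, so $K\notin\mathcal I_k^{m+1}$. This
proves Theorem \ref{sections}.
\qed

\section{Non-inclusion: $\mathcal I_l\not\subset\mathcal I_k$, $l>k$}

Put $|y|_1=\sum_j|y_j|$. By Bochner's theorem (see \cite[Chapter II, \S3]{GV}), the following are
equivalent for a bounded continuous function $g$ on $\mathbb R^d$:
\begin{enumerate}
\item[(a)] $g$ is positive definite;
\item[(b)] $g$ is the Fourier transform of a finite positive measure;
\item[(c)] $\sum_{i,j}c_i\overline{c_j}\,g(p_i-p_j)\ge0$ for all finite families of points
$p_i\in\mathbb R^d$ and numbers $c_i\in\mathbb C$.
\end{enumerate}
We prepare two lemmas, one for each half of the theorem.

\begin{Lem}\label{Poisson}
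For each integer $l\ge1$ there is a constant $C_l>0$ such that
$$\left(|x|_2^2+r^2\right)^{-l/2}=C_l\int_{\mathbb R^{l+1}}e^{i(x,\xi)}\,e^{-r|\xi|_2}\,
\frac{d\xi}{|\xi|_2},\qquad x\in\mathbb R^{l+1},\ r>0.$$
\end{Lem}

\noindent{\bf Proof.} The formula for the Poisson kernel \cite[Chapter I, Theorem 1.14]{SW} reads
$$t\left(|x|_2^2+t^2\right)^{-(l+2)/2}=c\int_{\mathbb R^{l+1}}e^{i(x,\xi)}e^{-t|\xi|_2}\,d\xi,
\qquad t>0,$$
with $c=c(l)>0$. Integrate it over $t\in(r,\infty)$. Fubini's theorem applies because
$e^{-r|\xi|_2}/|\xi|_2$ is integrable on $\mathbb R^{l+1}$.
\qed

\begin{Lem}\label{four}
Let $\phi:\mathbb R\to\mathbb R$ be bounded and differentiable, and let $b\ge2$. If $\phi(|y|_1)$ is
positive definite on $\mathbb R^b$, then $\phi'(1)\ge\phi'(0)$.
\end{Lem}

\noindent{\bf Proof.} For $t>0$, apply (c) to the points $0$, $te_2$, $e_1$, $e_1+te_2$ with
coefficients $1$, $-1$, $-1$, $1$. The sides of this rectangle have $\ell_1$-lengths $t$ and $1$, and
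its diagonals have $\ell_1$-length $1+t$. Therefore
$$4\big(\phi(0)-\phi(t)-\phi(1)+\phi(1+t)\big)\ge0.$$
Divide by $4t$ and let $t\to0$.
\qed

\medskip

The second theorem of \cite{Y} is contained in the following statement, in which one body serves for
all $l>k$.

\begin{Thm}\label{main}
Suppose that $1\le k<n-3$, and let $K\subset\mathbb R^n$ be the unit ball of the norm
$$\|(x,y)\|_K=\left(|x|_2^2+|y|_1^2\right)^{1/2},\qquad x\in\mathbb R^{k+2},\ y\in\mathbb R^{n-k-2}.$$
Then $K\in\mathcal I_l$ for all integers $l$ with $k<l<n$, but $K\notin\mathcal I_k$.
\end{Thm}

\noindent{\bf Proof.} Let $k<l<n$. Since $k+2\le l+1$, we may regard $\mathbb R^{k+2}$ as a subspace
of $\mathbb R^{l+1}$. For $\epsilon>0$, Lemma \ref{Poisson} gives
$$f_\epsilon(x,y):=\left(|x|_2^2+(|y|_1+\epsilon)^2\right)^{-l/2}
=C_l\int_{\mathbb R^{l+1}}e^{i(x,\xi)}e^{-|\xi|_2|y|_1}\;
\frac{e^{-\epsilon|\xi|_2}\,d\xi}{|\xi|_2}.$$
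For fixed $\xi\ne0$, the function $e^{i(x,\xi)}\prod_je^{-|\xi|_2|y_j|}$ of $(x,y)$ is the Fourier
transform of a product of a point mass and Cauchy distributions. So it satisfies (c), and hence so
does the bounded continuous function $f_\epsilon$. Thus $\int f_\epsilon\hat\psi\ge0$ for every
Schwartz function $\psi\ge0$. As $\epsilon$ decreases to $0$, the functions $f_\epsilon$ increase to
$\|\cdot\|_K^{-l}$, which is locally integrable because $l<n$. By dominated convergence
$\|\cdot\|_K^{-l}$ is positive definite, and $K\in\mathcal I_l$ by Theorem \ref{criterion}.

Now consider the exponent $k$. Define
$$\phi(r)=\int_{\mathbb R^{k+2}}\left(|x|_2^2+r^2\right)^{-k/2}e^{-|x|_2^2}\,dx,\qquad r\in\mathbb R.$$
The integrand and its derivative in $r$ are bounded in absolute value by $|x|_2^{-k}e^{-|x|_2^2}$ and
$k|x|_2^{-k-1}e^{-|x|_2^2}$, respectively. Both bounds are integrable on $\mathbb R^{k+2}$. Hence
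$\phi$ is bounded and can be differentiated under the integral sign, which gives
\begin{equation}\label{signs}
\phi'(0)=0,\qquad\phi'(1)<0.
\end{equation}

Assume that $K\in\mathcal I_k$, and let $\psi\ge0$ be a Schwartz function on $\mathbb R^{n-k-2}$.
Then $e^{-|x|_2^2}\hat\psi(y)$ is the Fourier transform of a non-negative Schwartz function on
$\mathbb R^n$, namely the product of a Gaussian and $\psi$. By Fubini's theorem and Theorem
\ref{criterion},
$$\int_{\mathbb R^{n-k-2}}\phi(|y|_1)\hat\psi(y)\,dy
=\int_{\mathbb R^n}\|(x,y)\|_K^{-k}\,e^{-|x|_2^2}\hat\psi(y)\,dx\,dy\ge0.$$
So $\phi(|y|_1)$ is positive definite on $\mathbb R^{n-k-2}$. Since $n-k-2\ge2$, Lemma \ref{four}
yields $\phi'(1)\ge\phi'(0)$, contradicting (\ref{signs}). Therefore $K\notin\mathcal I_k$.
\qed

\end{document}
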